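\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}
\title[A first moment proof of extreme values of the zeta function]
{A first moment proof of extreme values of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11C20}

\begin{abstract}
We give a short proof of the theorem of Bondarenko and Seip on large values of
$|\zeta(1/2+it)|$, with the improved constant due to de la Bret\`eche and
Tenenbaum. The resonator is built from those values of a product weight that
exceed a single threshold. This bounds the size of its support automatically,
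and Markov's inequality shows that at most a constant factor is lost. The only
facts needed from number theory are Mertens's theorem and the approximation of
$\zeta(s)$ by its partial sums.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple proof of the following theorem.

\begin{theorem}\label{extreme}
Fix $0<\beta<1$ and $0<c<\sqrt{2(1-\beta)}$. Then, for all large $T$,
\[
\max_{T^{\beta}\le t\le T}\left|\zeta\Big(\frac12+it\Big)\right|
\ge \exp\left(c\sqrt{\frac{\log T\log\log\log T}{\log\log T}}\right).
\]
\end{theorem}

For $c<\sqrt{\min(1/2,1-\beta)}$, this is the main theorem of Bondarenko and
Seip \cite{BS1}. The same authors reached $c<\sqrt{1-\beta}$ in \cite{BS2}, and
the range stated above was obtained by de la Bret\`eche and Tenenbaum \cite{BT}.
Thus it is the proof, and not the statement, that is new. The earlier bounds of
Montgomery \cite{M} (on the Riemann hypothesis), Balasubramanian and
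Ramachandra \cite{BR}, and Soundararajan \cite{S} lack the factor
$\log\log\log T$.

Like \cite{BS1}, we work with the resonance method of \cite{S} and adopt
Aistleitner's idea \cite{A} of restricting the number of integers in the
resonator rather than their size. To state the arithmetic input, we write
$\log_j$ for the $j$-fold iterated logarithm and put
\[
L(N):=\sqrt{\frac{\log N\log_3N}{\log_2N}},\qquad
X=X(N):=\exp\big((\log N)^{2/3}\big).
\]

\begin{theorem}\label{weights}
Fix $0<\gamma<\sqrt2$. For each large integer $N$, there is a function
$w:\N\to[0,\infty)$, supported on at most $N$ integers, such that
$\sum_n w(n)^2\le 1$ and
\begin{equation}\label{W}
W:=\sum_{k\le X}\frac1{\sqrt k}\sum_{m} w(m)w(km)
\ge \exp\big((\gamma+o(1))L(N)\big),\qquad N\to\infty.
\end{equation}
\end{theorem}

Estimates of this kind are the main burden in the existing proofs. In
\cite{BS1,BS2,BT}, and also in the recent work of Chen and Zhao \cite{CZ} on
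Rankin--Selberg $L$-functions, the primes are divided into blocks, a quota of
prime factors is imposed in each block, the admissible integers are counted by
means of binomial coefficients, and the resulting sum is estimated block by
block. We need none of these steps. We take a unit vector in $\ell^2$ and delete
its entries smaller than $N^{-1/2}$. At most $N$ entries can remain, and a first
moment computation shows that a positive proportion of the relevant sum
survives. Only one sum over primes has to be evaluated.

The analytic part also becomes shorter. Our resonator is the Fourier transform
of a step function, so its mean square is given by Plancherel's identity and
there are no off-diagonal terms to estimate. We use neither contour integration
nor mean value estimates for $\zeta(s)$.

Several ingredients are borrowed. The numbers $f_p$ below are, up to
normalization and the range of $p$, those of \cite{BS1}. Letting the exponent of
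a prime vary on both sides of $1$, which gains the factor $\sqrt2$, is an idea
from \cite{BT}; the weighted form that we use, including the product
\eqref{B}, appears in \cite[Section~3]{CZ}. Dong and Zhao
\cite[Lemma~5.1]{DZ} apply Markov's inequality to a similarly normalized sum in
order to bound the size of the integers in Soundararajan's short resonator.
Bounding the number of outcomes of a product distribution through the logarithms
of their probabilities goes back to Shannon \cite{Sh}, and entropy arguments
have been used for values of $L$-functions off the critical line in \cite{Pre}.
The origins of the two analytic lemmas are indicated where they occur.

Section~\ref{sec:weights} contains the proof of Theorem~\ref{weights} and, as a
by-product, a lower bound for GCD sums. Theorem~\ref{extreme} is deduced in
Section~\ref{sec:zeta}.

\section{Proof of Theorem~\ref{weights}}\label{sec:weights}

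All asymptotic notation in this section refers to $N\to\infty$ with $\gamma$
fixed. Set
\[
y:=\frac{\gamma^2}{4}\,\frac{\log N\log_2N}{\log_3N},\qquad
P:=\{p \text{ prime}:\ y\log y<p\le y^2\},\qquad
f_p:=\frac{\sqrt{y/p}}{\log(p/y)}.
\]
Uniformly for $p$ in $P$, we have $p/y\to\infty$ and $\log(p/y)=o(\sqrt y)$,
so that
\begin{equation}\label{small}
f_p=o(1)\qquad\text{and}\qquad f_p/\sqrt p=o(f_p^2).
\end{equation}
Let $Q$ be the product of the primes in $P$, and let $v_p(n)$ denote the
exponent of $p$ in $n$. For $n\mid Q^2$ we define
\[
g(n):=\prod_{p\in P,\ v_p(n)\ne1}f_p,\qquad\text{and we put}\qquad
F:=\sum_{n\mid Q^2}g(n)^2=\prod_{p\in P}(1+2f_p^2).
\]
The function in Theorem~\ref{weights} will be
\[
w(n):=\begin{cases} g(n)/\sqrt F & \text{if } n\mid Q^2 \text{ and } g(n)^2\ge F/N,\\
0&\text{otherwise.}\end{cases}
\]
We have $\sum_n w(n)^2\le1$, and every nonzero term of this sum is at least
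$1/N$. Hence $w$ is supported on at most $N$ integers, and only \eqref{W}
remains to be checked.

Consider the pairs $(m,n)$ of divisors of $Q^2$ for which $n/m$ is a square-free
integer, and give such a pair the mass $g(m)g(n)\sqrt{m/n}$. A pair is specified
by choosing, for each $p$ in $P$, one of five columns in the table
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
(v_p(m),v_p(n)) & (1,1) & (0,0) & (2,2) & (0,1) & (1,2)\\ \hline
\text{factor} & 1 & f_p^2 & f_p^2 & f_p/\sqrt p & f_p/\sqrt p
\end{array}
\]
and its mass is the product of the chosen factors. The total mass is therefore
\begin{equation}\label{B}
B:=\prod_{p\in P}\Big(1+2f_p^2+\frac{2f_p}{\sqrt p}\Big).
\end{equation}
Dividing the masses by $B$, we regard $(m,n)$ as a random pair. Since each
factor in \eqref{B} is at least $1$, the probability of a given column at $p$
is at most the entry shown in the table.

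The inequality \eqref{W} rests on two lemmas.

\begin{lemma}\label{primes}
We have
\[
2\sum_{p\in P}\frac{f_p}{\sqrt p}\sim\gamma L(N)
\qquad\text{and}\qquad
2\sum_{p\in P}f_p^2\log\frac{e}{f_p^2}\sim\frac{\gamma^2}{2}\log N.
\]
\end{lemma}

\begin{lemma}\label{markov}
Let $\mathcal E$ be the event that $w(m)w(n)\neq0$ and $n/m\le X$. Then
$\Prob(\mathcal E)\ge 1-\gamma^2/2+o(1)$.
\end{lemma}

To see that they suffice, note that a pair in $\mathcal E$ contributes to $W$,
through the term $k=n/m$, exactly its mass divided by $F$. Thus, by
\eqref{small} and Lemma~\ref{primes},
\[
W\ge\Prob(\mathcal E)\,\frac BF
=\Prob(\mathcal E)\prod_{p\in P}\Big(1+\frac{2f_p/\sqrt p}{1+2f_p^2}\Big)
=\Prob(\mathcal E)\exp\big((\gamma+o(1))L(N)\big).
\]
As $\gamma<\sqrt2$, Lemma~\ref{markov} keeps $\Prob(\mathcal E)$ away from zero,
and \eqref{W} follows.

\begin{proof}[Proof of Lemma~\ref{primes}]
Put
\[
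S:=\sum_{p\in P}\frac1{p\log(p/y)}.
\]
The first expression in the lemma equals $2\sqrt y\,S$. The second is asymptotic
to $2yS$, because
$\log(e/f_p^2)=1+\log(p/y)+2\log_2(p/y)\sim\log(p/y)$ uniformly on $P$.
Mertens's theorem states that $\sum_{p\le x}1/p=\log_2x+b+O(1/\log x)$ for a
constant $b$. Partial summation and the substitution $u=\log(x/y)$ therefore give
\[
S=\int_{\log_2y}^{\log y}\frac{du}{u(u+\log y)}+O\Big(\frac1{\log y}\Big)
=\frac{\log_2y-\log_3y+O(1)}{\log y}\sim\frac{\log_3N}{\log_2N}.
\]
Both assertions now follow from the definition of $y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{markov}]
Call a prime $p$ in $P$ \emph{active} if $(v_p(m),v_p(n))\ne(1,1)$, and
introduce the random variable
\[
Y:=\log F+\sum_{p\text{ active}}\log\frac1{f_p^2}.
\]
Since $f_p<1$ for large $N$, we have $Y\ge0$, and both $g(m)^2$ and $g(n)^2$ are
at least $Fe^{-Y}$. Consequently, $\mathcal E$ occurs whenever $Y\le\log N$ and
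$n/m\le X$.

By \eqref{small}, the probability that $p$ is active is at most
$2f_p^2+2f_p/\sqrt p=(2+o(1))f_p^2$. Also $\log F\le2\sum_{p\in P}f_p^2$, so
Lemma~\ref{primes} yields
\[
\E\, Y\le(2+o(1))\sum_{p\in P}f_p^2\log\frac e{f_p^2}
=\Big(\frac{\gamma^2}2+o(1)\Big)\log N.
\]
Likewise, $p$ divides $n/m$ with probability at most $2f_p/\sqrt p$, whence
\[
\E\log\frac nm\le\sum_{p\in P}\frac{2f_p}{\sqrt p}\log p\ll L(N)\log y=o(\log X).
\]
By Markov's inequality,
\[
1-\Prob(\mathcal E)\le\frac{\E\, Y}{\log N}+\frac{\E\log(n/m)}{\log X}
\le\frac{\gamma^2}2+o(1).\qedhere
\]
\end{proof}

Before turning to $\zeta(s)$, we record a consequence that will not be needed
for Theorem~\ref{extreme}. It is \cite[Theorem~2]{BS1} when $A<1$; the constant
$2\sqrt2$ was found in \cite{BT}.

\begin{corollary}
Fix $0<A<2\sqrt2$. For all large $N$, one can find distinct positive integers
$n_1,\dots,n_N$ and positive numbers $c_1,\dots,c_N$ with
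\[
\sum_{j,\ell=1}^Nc_jc_\ell\frac{\gcd(n_j,n_\ell)}{\sqrt{n_jn_\ell}}
>e^{AL(N)}\sum_{j=1}^Nc_j^2.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{weights} with $A/2<\gamma<\sqrt2$. The solutions of $km=k'm'$
are $k=jm'/d$, $k'=jm/d$, where $d=\gcd(m,m')$ and $j\in\N$. Hence the
Cauchy--Schwarz inequality gives
\begin{equation}\label{gcd}
W^2\le\sum_n\Bigg(\sum_{k\mid n,\ k\le X}\frac{w(n/k)}{\sqrt k}\Bigg)^2
\le(1+\log X)\sum_{m,m'}w(m)w(m')\frac{\gcd(m,m')}{\sqrt{mm'}}.
\end{equation}
We may thus let the $n_j$ run through the support of $w$ and take $c_j=w(n_j)$.
If this produces fewer than $N$ integers, we add others with sufficiently small
coefficients.
\end{proof}

\section{Proof of Theorem~\ref{extreme}}\label{sec:zeta}

Choose $0<\kappa<1-\beta$ and $0<\gamma<\sqrt2$ with $c<\gamma\sqrt\kappa$. Let
$N:=[T^\kappa]$, and let $w$, $W$, and $X$ be as in Theorem~\ref{weights}.

Integration over a range of length $T$ cannot separate frequencies $\log n$ that
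lie within $1/T$ of each other. In \cite{BS1}, which builds on \cite{A}, such
frequencies are grouped together and their coefficients are combined in the
$\ell^2$ sense. We use a continuous version of this device. Let $\one_n$ be the
indicator function of the interval $[\log n,\log n+1/T]$, and define the
resonator $R$ by
\[
r(x):=\Big(T\sum_nw(n)^2\one_n(x)\Big)^{1/2},\qquad
R(t):=\int_\R r(x)e^{-itx}\,dx.
\]
Then $\int_\R r^2\le1$, and the support of $r$ has measure at most $N/T$.
Plancherel's identity and the Cauchy--Schwarz inequality give, respectively,
\begin{equation}\label{R}
\int_\R|R(t)|^2\,dt\le2\pi\qquad\text{and}\qquad|R(t)|^2\le\frac NT.
\end{equation}

We will make two applications of the Fej\'er kernel, which for $\lambda>0$
satisfies
\begin{equation}\label{fejer}
K_\lambda(h):=\frac{1-\cos\lambda h}{\pi\lambda h^2}\ge0,\qquad
\int_\R K_\lambda(h)e^{-i\xi h}\,dh=\Big(1-\frac{|\xi|}\lambda\Big)_+ ,
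\end{equation}
where $x_+:=\max(x,0)$. The first shows that $R$ detects the inner sums in
\eqref{W}.

\begin{lemma}\label{resonance}
There is an absolute constant $\delta>0$ such that, for every $k$ in $\N$,
\[
\int_{-T/2}^{T/2}k^{-it}|R(t)|^2\Big(1-\frac{2|t|}T\Big)dt
\ge\delta\sum_mw(m)w(km).
\]
\end{lemma}

\begin{proof}
Let $C(v):=\int_\R r(x)r(x+v)\,dx\ge0$. By Plancherel's identity,
$2\pi C(v)=\int_\R|R(t)|^2e^{-itv}dt$. In view of \eqref{fejer}, the integral in
the lemma is therefore equal to
\[
2\pi\int_\R C(\log k+h)K_{T/2}(h)\,dh.
\]
In the sum defining $r(x+\log k+h)$, keep only the terms $n=km$. Since
$\one_{km}(x+\log k+h)=\one_m(x+h)$, the Cauchy--Schwarz inequality shows that
\[
r(x)\,r(x+\log k+h)\ge T\sum_mw(m)w(km)\one_m(x)\one_m(x+h).
\]
Integrating in $x$, we get $C(\log k+h)\ge\frac12\sum_mw(m)w(km)$ for
$|h|\le1/(2T)$. The lemma follows with
$\delta:=\pi\int_{|h|\le1/(2T)}K_{T/2}(h)\,dh=\pi\int_{-1/4}^{1/4}K_1(h)\,dh$.
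\end{proof}

The second application compares $\zeta(1/2+it)$ with the short Dirichlet
polynomial
\[
D(t):=\sum_{k\le X^2}\Big(1-\frac{\log k}{2\log X}\Big)k^{-1/2-it}.
\]
Convolution with the Fej\'er kernel was used for this purpose in \cite{BS2}; see
also \cite[Lemma~2.3]{CZ}. By convolving a partial sum instead of $\zeta(s)$
itself, we avoid the contour shift made in those papers.

\begin{lemma}\label{short}
For $t\ge X^2$, we have
\[
|D(t)|\le\max_{t/2\le u\le3t/2}|\zeta(1/2+iu)|+O(1),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Put $G(u):=\sum_{k\le t}k^{-1/2-iu}$. Since $t\ge X^2$, \eqref{fejer} gives
\[
D(t)=\int_\R G(t+h)K_{2\log X}(h)\,dh.
\]
According to \cite[Theorem~4.11]{T},
\[
\zeta(1/2+iu)=\sum_{k\le x}k^{-1/2-iu}-\frac{x^{1/2-iu}}{1/2-iu}+O(x^{-1/2})
\]
uniformly for $x\ge1$ and $|u|\le2x$. Taking $x=t$, we see that
$G(u)=\zeta(1/2+iu)+O(1)$ for $t/2\le u\le3t/2$. As the kernel is nonnegative
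and has integral $1$, the range $|h|\le t/2$ contributes no more than the
asserted bound. For $|h|>t/2$, we use $|G|\le2\sqrt t$ and
$K_{2\log X}(h)\ll h^{-2}$ and obtain a contribution $O(t^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extreme}]
Let $Z$ be the maximum of $|\zeta(1/2+it)|$ on $[T^\beta,T]$. The coefficient of
$k^{-it}$ in $D(t)$ is nonnegative for all $k$ and at least $1/(2\sqrt k)$ for
$k\le X$. Multiplying the inequality of Lemma~\ref{resonance} by this
coefficient and summing over $k$, we find that
\[
\frac\delta2\,W\le\int_{-T/2}^{T/2}|D(t)|\,|R(t)|^2\,dt.
\]
Now $X=T^{o(1)}$ and $|D(-t)|=|D(t)|$. Hence, for large $T$, Lemma~\ref{short}
gives $|D(t)|\le Z+O(1)$ when $2T^\beta\le|t|\le T/2$. When $|t|<2T^\beta$, we
use the trivial bound $|D(t)|\le X^2$. The two estimates in \eqref{R} then yield
\[
\frac\delta2\,W\le2\pi\big(Z+O(1)\big)+4T^\beta X^2\,\frac NT=2\pi Z+O(1),
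\]
because $\beta+\kappa<1$. Finally, $L(N)\sim\sqrt\kappa\,L(T)$, so \eqref{W}
implies that
\[
Z\ge\exp\big((\gamma\sqrt\kappa+o(1))L(T)\big).
\]
This proves the theorem, since $c<\gamma\sqrt\kappa$.
\end{proof}

Although Markov's inequality is a crude tool, it costs nothing in the leading
constant. Indeed, the upper bound for GCD sums in \cite[Th\'eor\`eme~1.1]{BT},
together with \cite[Theorem~5]{ABS}, shows that the double sum on the right of
\eqref{gcd} is at most $\exp((2\sqrt2+o(1))L(N))$ for every $w$ supported on at
most $N$ integers with $\sum_nw(n)^2\le1$. Theorem~\ref{weights} is therefore
false for $\gamma>\sqrt2$, and no other choice of $w$ in the argument above can
enlarge the range of $c$ in Theorem~\ref{extreme}.

\end{document}
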